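# A Calderón–Stein theorem for random walks beyond hyperbolicity and finite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit proved that, for finite-range random walks on hyperbolic graphs, non-tangential boundedness and convergence of a harmonic function are almost everywhere equivalent. We prove the full Calderón–Stein theorem, with one-sided, energy and density criteria on a single tube, and the corresponding $L^q$ inequalities for all $0<q<\infty$. The graph need not be hyperbolic: all non-elementary relatively hyperbolic groups are covered. Jumps may be unbounded if they have all exponential moments; the pointwise theorem then needs a growth condition, which cannot be dropped. No fixed exponential moment suffices: under such a hypothesis, even Fatou's theorem for bounded harmonic functions can fail on a free group.

## 1. Introduction

### Previous results

For a harmonic function on a half-space, the following are almost everywhere equivalent: non-tangential convergence, non-tangential boundedness and finiteness of the area integral (Calderón and Stein, see [St]), one-sided boundedness [Ca], and finiteness of the density of the area integral [Br]. The non-tangential maximal function and the area integral also have comparable $L^q$ norms [FS]. The best analogues in negative curvature known to me are these.

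- **Hyperbolic graphs.** Petit [Pe1] proved that convergence is a.e. equivalent to two-sided boundedness on all tubes. He assumes that the graph is coercive and hyperbolic, that every vertex is uniformly close to a geodesic ray from the base point, and that the walk has finite range and a submarkovian adjoint. He obtains no energy criterion.
- **Trees.** For nearest-neighbour walks, the energy criterion is known [AP, Mo2], as are $L^q$ inequalities [DP] and comparisons of fine and non-tangential limits [GS].
- **Manifolds.** For Brownian motion on coercive, roughly starlike, Gromov hyperbolic manifolds, the one-sided, energy and density criteria are proved in [Pe2], extending work of Mouton beginning with [Mo1].
- **Green functions.** Ancona's inequalities, which underlie Fatou's theorem for positive harmonic functions [An], were extended to superexponential tails on hyperbolic groups [Go] and to the Floyd metric on groups [GGPY]. Gouëzel [Go] also showed that these inequalities can fail for exponential tails.

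### Setting

Let $S$ be an infinite connected graph with graph metric $d$, closed balls $B(x,r)$ and base point $o$. Let $p$ be a Markov kernel on $S$, with Markov operator $P$, Laplacian $\Delta=P-I$ and chain $(X_n)$. We assume:

- **(P1)** There are $\ell\ge1$ and $\kappa\in(0,1)$ such that, for all neighbours $x\sim y$, $p^j(x,y)\ge\kappa$ for some $1\le j\le\ell$.
- **(P2)** $\sup_x\sum_y p(x,y)e^{Kd(x,y)}<\infty$ for every $K$.
- **(P3)** There are $C_0$ and $\lambda<1$ such that $p^n(x,y)\le C_0\lambda^n$ for all $x,y,n$.

No symmetry, reversibility or group invariance is assumed. By (P1), the degrees are bounded.

Fix a *Floyd function*: a non-increasing summable sequence $f(n)>0$ with $f(n+1)\ge\vartheta f(n)$ for some $\vartheta>0$. For $w\in S$, give each edge $\{x,y\}$ the length $f(d(w,\{x,y\}))$, and let $\rho_w$ be the resulting path metric. Then
$$\rho_{w'}\ge\vartheta^{d(w,w')}\rho_w. \tag{1}$$
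These metrics therefore have a common compact completion $S\cup\partial S$, and $\partial S$ is the *Floyd boundary*. Our only geometric assumption is

- **(G)** $\delta_0:=\frac15\inf_w\operatorname{diam}(\partial S,\rho_w)>0$.

For $\xi\in\partial S$ and $0<\delta\le\delta_0$, define the *tubes*
$$\Gamma_\delta(\xi)=\{x\in S:\rho_x(o,\xi)>\delta\},\qquad \Gamma(\xi)=\Gamma_{\delta_0}(\xi).$$
Limits in a tube are taken as $d(o,x)\to\infty$. A *non-tangential limit* at $\xi$ is a common limit in all the $\Gamma_\delta(\xi)$.

The walk converges to a point $X_\infty\in\partial S$ (Section 2). Let $\nu_x$ be the law of $X_\infty$ under $\mathbb P_x$, and put $\nu=\nu_o$ and $\mathbb P=\mathbb P_o$.

**Proposition 1 (scope).**

(a) *Suppose that $S$ is coercive, meaning $\sum_{x\sim y}|h(x)-h(y)|^2\ge c\|h\|_2^2$ for finitely supported $h$. If (P1) holds and $\sum_xp(x,y)\le1$ for all $y$, then (P3) holds.*

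(b) *Suppose that $S$ is hyperbolic and (P1)–(P3) hold. Take $f(n)=e^{-\varepsilon n}$ with $\varepsilon$ small. Then (G) holds and $\partial S$ is the Gromov boundary. Each tube at $\xi$ lies in a bounded neighbourhood of a geodesic ray from $o$ to $\xi$, and each such neighbourhood lies in a tube.*

(c) *Let $S$ be a Cayley graph with at least three Floyd boundary points, for example that of a non-elementary relatively hyperbolic group with a suitable $f$. Let $p(x,y)=\mu(x^{-1}y)$, where $\mu$ has all exponential moments and its support generates the group as a semigroup. Then (P1)–(P3) and (G) hold.*

By (a) and (b), the setting of [Pe1] is a special case.

### New results

Theorems A–C assume (P1)–(P3) and (G). A function $u$ is *harmonic* (respectively *subharmonic*) at $x$ if $P|u|(x)<\infty$ and $\Delta u(x)=0$ (respectively $\Delta u(x)\ge0$). Put
$$|\nabla u|^2(x)=\sum_yp(x,y)(u(y)-u(x))^2.$$
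Call $u$ *moderate* if $\operatorname{arsinh}u$ is Lipschitz. Bounded functions, Lipschitz functions and positive harmonic functions are moderate.

**Theorem A.** *Let $u:S\to\mathbb R$ be harmonic on a set $H\subset S$. Assume that $p$ has finite range or that $u$ is moderate. For $\nu$-a.e. $\xi$ such that $\Gamma(\xi)\setminus H$ is finite, the following are equivalent.*

(i) *$u$ has a finite non-tangential limit at $\xi$.*

(ii) *$u$ is bounded on every tube at $\xi$.*

(iii) *$u$ is bounded above, or bounded below, on $\Gamma(\xi)$.*

(iv) $\sum_{\Gamma(\xi)\cap H}|\nabla u|^2<\infty$.

(v) $\sum_{\Gamma(\xi)\cap H}\Delta|u|<\infty$.

(vi) *For every $\delta$, both $\sum_{\Gamma_\delta(\xi)\cap H}|\nabla u|^2$ and $\sup_{a\in\mathbb R}\sum_{\Gamma_\delta(\xi)\cap H}\Delta|u-a|$ are finite.*

Petit's theorem is the equivalence (i)⇔(ii), with $H=S$, under his hypotheses. To my knowledge, criteria (iii)–(vi) are new already for simple random walk on a general hyperbolic group, and (i)⇔(ii) is new for relatively hyperbolic groups. On a tree without leaves, with $f(n)=5^{-n}$, the tube $\Gamma(\xi)$ is exactly the geodesic ray. The criteria are then radial, although the walk need not be nearest-neighbour.

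The next theorem needs no growth condition, even for unbounded jumps.

**Theorem B.** *Let $0<q<\infty$ and $0<\delta\le\delta_0$. For every $u$ harmonic on $S$ with $u(o)=0$,*
$$\Big\|\sup_{\Gamma_\delta(\cdot)}|u|\Big\|_{L^q(\nu)}\asymp\Big\|\Big(\sum_{\Gamma_\delta(\cdot)}|\nabla u|^2\Big)^{1/2}\Big\|_{L^q(\nu)}\asymp\Big\|\sup_n|u(X_n)|\Big\|_{L^q(\mathbb P)},$$
*with constants independent of $u$.*

Both theorems follow from a transfer principle for arbitrary functions. For $\phi\ge0$ on $S$, write
$$\Sigma\phi=\sum_{n\ge0}\phi(X_n),\qquad \Sigma_\delta\phi(\xi)=\sum_{x\in\Gamma_\delta(\xi)}\phi(x).$$

**Theorem C.** *Let $\phi:S\to[0,\infty)$ and $v:S\to\mathbb R$.*

(a) *Almost surely, for every $\delta$: $\Sigma\phi<\infty$ if and only if $\Sigma_\delta\phi(X_\infty)<\infty$. In particular, $\Gamma(\xi)$ is infinite for a.e. $\xi$.*

(b) *Almost surely, for every $\delta$: $\limsup_n v(X_n)=\limsup_{x\in\Gamma_\delta(X_\infty)}v(x)$, and likewise for $\liminf$.*

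(c) *For $0<q<\infty$, $\|\Sigma\phi\|_q\asymp\|\Sigma_\delta\phi\|_q$ and $\|\sup_n\phi(X_n)\|_q\asymp\|\sup_{\Gamma_\delta(\cdot)}\phi\|_q$, with constants independent of $\phi$.*

The last theorem shows that (P2) cannot be replaced by one exponential moment, that geodesic tubes cannot be used beyond hyperbolic graphs, and that moderation cannot be omitted.

**Theorem D.**

(a) *For every $K>0$, the free group $F_3$ carries a symmetric generating probability measure $\mu$ with $\sum_x\mu(x)e^{Kd(o,x)}<\infty$, and a bounded $\mu$-harmonic function that has a radial limit almost nowhere.*

(b) *The group $\mathbb Z^2*F_2$ carries a symmetric, finitely supported, generating probability measure and a bounded harmonic function that, for a.e. $\xi$, diverges along some geodesic ray from $o$ to $\xi$.*

(c) *The 3-regular tree carries a kernel satisfying (P1)–(P3) and a harmonic function that, at a.e. $\xi$, is bounded on every tube and has no radial limit.*

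## 2. Estimates for the walk

Constants $C,c>0$ may depend on $S,p,f$, and on $\delta,q$ where these occur. Fix $D$ with $|B(x,r)|\le D^r$. By (P2),
$$T(r):=\sup_x\mathbb P_x(d(x,X_1)\ge r)$$
decays faster than every exponential.

Let $G=\sum_np^n$, and let $F(x,y)$ be the probability of visiting $y$ from $x$. By (P3), $F\le G\le CF$. By (P1), the walk goes from $x$ to $y$ within $\ell d(x,y)$ steps with probability at least $\kappa^{d(x,y)}$. This gives the *Harnack inequality*
$$h(x)\ge\kappa^{d(x,y)}h(y)$$
for non-negative harmonic $h$, and for $h=G(\cdot,z)$, $G(z,\cdot)$ and $F(z,\cdot)$.

A *trajectory* $(x_0,\dots,x_n)$ has *weight* $\prod p(x_i,x_{i+1})$ and *length* $\sum d(x_i,x_{i+1})$. Let $L_n$ be the length of $(X_0,\dots,X_n)$. By (P2), $\mathbb E_xe^{L_n}\le e^{bn}$ for some $b$. Hence, for $0<\beta<1$,
$$\mathbb P_x(X_n=y,\ L_n\ge t)\le (C_0\lambda^n)^{1-\beta}(e^{bn-t})^{\beta}.$$
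Fix $\beta$ so small that $\lambda^{1-\beta}e^{b\beta}<1$. Summing over $n$ gives
$$\sum_n\mathbb P_x(X_n=y,\ L_n\ge t)\le Ce^{-\beta t},\qquad G(x,y)\le Ce^{-\beta d(x,y)}. \tag{2}$$

Convergence to the boundary follows as in [Ka2]. For small $\theta>0$, the probabilities $\mathbb P_x(d(o,X_n)\le\theta n)\le C_0D^{\theta n}\lambda^n$ are summable, and so are the numbers $T(\theta n/2)$. So almost surely, for large $n$,
$$\rho_o(X_n,X_{n+1})\le d(X_n,X_{n+1})f(\lfloor\theta n/2\rfloor).$$
The sum of the right-hand sides has finite expectation. Thus $X_n$ converges to some $X_\infty\in\partial S$.

For groups, the next lemma is due to [GGPY], with a restriction on $f$ when jumps are unbounded. We need it for graphs. The proof keeps their idea that long detours cost more than Harnack factors.

**Lemma 2.** *For all $\delta,\epsilon>0$ there is $R=R(\delta,\epsilon)$ such that, if $\rho_w(x,y)>\delta$, the trajectories from $x$ to $y$ avoiding $B(w,R)$ have total weight at most $\epsilon G(x,y)$.*

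*Proof.* Put $r(a,b)=\max\{d(w,a),d(w,b)\}$, and choose $Q$ with $D^2\kappa^{-2}e^{-\beta Q}\le\frac12$. Call a trajectory from $a$ to $b$ *wasteful* if its length is at least $Qr(a,b)$, or if it is a single step with $d(a,b)\ge r(a,b)/2$. By (2) and (P2), the wasteful trajectories from $a$ to $b$ have total weight at most $Ce^{-\beta Qr(a,b)}$.

Consider trajectories from $x$ to $y$ avoiding $B(w,R)$, where $R\ge2$. By Harnack's inequality, those containing a wasteful subtrajectory have total weight at most
$$C\sum_{r>R}\ \sum_{r(a,b)=r}G(x,a)e^{-\beta Qr}G(b,y)\le C2^{-R}G(x,w)G(w,y)\le C'2^{-R}G(x,y).$$
The last step uses $F(x,w)G(w,y)\le G(x,y)$. For large $R$ this is at most $\epsilon G(x,y)$.

Suppose such a trajectory has no wasteful subtrajectory. Consider its steps $(a,b)$ with $2^k\le r(a,b)<2^{k+1}$. The subtrajectory from the start of the first of these steps to the end of the last is not wasteful, so their total length is less than $Q2^{k+1}$. Each of them has $d(a,b)<r(a,b)/2$, so a geodesic from $a$ to $b$ avoids $B(w,2^{k-1})$. Therefore
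$$\rho_w(x,y)\le\sum_{k:\,2^{k+1}>R}Q2^{k+1}f(2^{k-1}).$$
By Cauchy condensation, this is less than $\delta$ for large $R$. So no such trajectory exists. ∎

**Lemma 3.** *Let $E\subset\{\xi\in\partial S:\rho_w(x,\xi)>\delta\}$ be Borel. Then*
$$\mathbb P_x\big(X_\infty\in E,\ \text{the walk avoids }B(w,R(\delta,\epsilon))\big)\le\epsilon\,\nu_x(E), \tag{3}$$
$$\mathbb P_x(X_\infty\in E,\ \text{the walk visits }w)=F(x,w)\nu_w(E)\ge c_\delta\,\nu_x(E), \tag{4}$$
*where $c_\delta>0$ does not depend on $x,w,E$.*

*Proof.* For $n\ge d(o,x)$, let $Y_n$ be the position at the last visit to $B(o,n)$. Then $Y_n\to X_\infty$, and for $y\in B(o,n)$,
$$\mathbb P_x(Y_n=y)=G(x,y)\,\mathbb P_y(X_k\notin B(o,n)\text{ for all }k\ge1).$$
Let $\mathcal A$ be the event of avoiding $B(w,R(\delta,\epsilon))$. The same decomposition and Lemma 2 give $\mathbb P_x(Y_n=y,\mathcal A)\le\epsilon\mathbb P_x(Y_n=y)$ whenever $\rho_w(x,y)>\delta$.

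Let $\psi\ge0$ be continuous on $S\cup\partial S$ and vanish outside the open set $\{\rho_w(x,\cdot)>\delta\}$. Letting $n\to\infty$ gives $\mathbb E_x[\psi(X_\infty);\mathcal A]\le\epsilon\mathbb E_x\psi(X_\infty)$. This implies (3), by regularity of the measures.

The equality in (4) is the strong Markov property. With $R=R(\delta,\frac12)$, (3) and Harnack's inequality give
$$\tfrac12\nu_x(E)\le\sum_{z\in B(w,R)}F(x,z)\nu_z(E)\le D^R\kappa^{-2R}F(x,w)\nu_w(E).\qquad∎$$

Assumption (G) has not been used so far. It enters through the *shadows*
$$\Omega_\delta(x)=\{\xi\in\partial S:x\in\Gamma_\delta(\xi)\}.$$

**Lemma 4.** *There is $\eta>0$ such that $\nu_x(\Omega_\delta(x))\ge\eta$ for all $x\in S$ and $\delta\le\delta_0$.*

*Proof.* By (2), choose an integer $R$ such that $\sum_{n\ge R}f(n)\le\delta_0/2$, and $F(y,x)\le\frac12c_{\delta_0/2}$ whenever $d(x,y)=R$.

By (G), some boundary point is at $\rho_x$-distance more than $2\delta_0$ from $o$. Hence so is some vertex $z$ with $d(x,z)\ge R$. Let $y$ be the point at distance $R$ from $x$ on a geodesic from $x$ to $z$. Then $\rho_x(o,y)>3\delta_0/2$.

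By (4), the set $\{\xi:\rho_x(y,\xi)>\delta_0/2\}$ has $\nu_y$-measure at most $\frac12$. Its complement lies in $\Omega_{\delta_0}(x)$. Harnack's inequality gives the result with $\eta=\kappa^R/2$. ∎

*Proof of Proposition 1.* (a) The row and column sums of $p$ are at most 1, so $\|P\|_{\ell^2}\le1$. For real $h\in\ell^2$,
$$\mathcal E(h):=\sum_{x,y}p(x,y)(h(x)-h(y))^2\le2\langle(I-P)h,h\rangle.$$
Cauchy–Schwarz and the column bound give $\sum_{x,y} p^j(x,y)(h(x)-h(y))^2\le j^2\mathcal E(h)$. So (P1) and coercivity imply $\langle(I-P)h,h\rangle\ge c\|h\|_2^2$, and $I-P$ is invertible. The spectral radius of a positivity-preserving operator belongs to its spectrum. That of $P$ is therefore less than 1, which gives (P3).

(b) For small $\varepsilon$, the Floyd and Gromov boundaries coincide, and $\rho_w(x,y)\asymp e^{-\varepsilon(x,y)_w}$ for distinct $x,y\in S\cup\partial S$, uniformly in $w$ [BHK, Chapter 4]. Here $(x,y)_w$ is the Gromov product. The claim about tubes follows, since $(o,\xi)_x$ differs by a bounded amount from the distance between $x$ and any ray from $o$ to $\xi$.

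To prove (G), fix $w$ and $\xi\in\partial S$, and suppose $(\xi,\xi')_w\ge R$ for all $\xi'\in\partial S$. Let $y$ be the point at distance $R$ from $w$ on a ray to $\xi$. Every ray from $w$ passes uniformly close to $y$. So $\rho_y(w,\xi')>\delta_1$ for all $\xi'$, with $\delta_1>0$ independent of $w$ and $R$. Now (4) with $E=\partial S$ gives $c_{\delta_1}\le F(w,y)\le Ce^{-\beta R}$. Thus $R$ is bounded independently of $w$, which proves (G).

(c) The diameter in (G) does not depend on $w$, and (P1) and (P2) are clear. The group contains a non-abelian free subgroup [Ka1]. It is therefore non-amenable, so $S$ is coercive and (a) applies. Non-elementary relatively hyperbolic groups have infinite Floyd boundary for a suitable exponential $f$ [Ge]. ∎

## 3. Proof of Theorem C

Since the tubes are nested, it suffices to treat a fixed $\delta$. Let $(\mathcal F_n)$ be the natural filtration, and let $\mathbb P^\xi$ be a regular conditional law of the walk given $X_\infty=\xi$. By Lemma 3, for a.e. $\xi$, all $x\in\Gamma_\delta(\xi)$ and all rational $\epsilon>0$,
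$$\mathbb P^\xi(\text{visit }x)\ge c_\delta,\qquad \mathbb P^\xi\big(\text{visit }B(x,R(\delta,\epsilon))\big)\ge1-\epsilon. \tag{5}$$

**Step 1: from tubes to trajectories.** This step adapts the classical Fubini argument on sawtooth regions [St]. For a Borel set $E\subset\partial S$, put $U_E=\{x:\nu_x(E^c)\le\eta/2\}$. The martingale $\nu_{X_n}(E^c)$ converges to $\mathbf 1_{E^c}(X_\infty)$. So the walk eventually stays in $U_E$, a.s. on $\{X_\infty\in E\}$. By Doob's inequality,
$$\mathbb P(\text{visit }S\setminus U_E)\le 2\nu(E^c)/\eta. \tag{6}$$
For $x\in U_E$, Lemma 4 gives
$$\nu(E\cap\Omega_\delta(x))\ge F(o,x)\,\nu_x(E\cap\Omega_\delta(x))\ge c\,G(o,x).$$
Multiplying by $\phi(x)$ and summing yields
$$\mathbb E\,\Sigma(\phi\mathbf 1_{U_E})\le C\int_E\Sigma_\delta\phi\,d\nu. \tag{7}$$
Take $E=\{\Sigma_\delta\phi\le t\}$ and let $t\to\infty$. It follows that $\Sigma\phi<\infty$ a.s. on $\{\Sigma_\delta\phi(X_\infty)<\infty\}$. The case $\phi=1$ shows that almost every tube is infinite.

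**Step 2: a zero–one law.** Let $\mathcal A$ be a shift-invariant event and $h(x)=\mathbb P_x(\mathcal A)$. For a.e. $\xi$, we have $h(X_n)\to\mathbf 1_{\mathcal A}$ $\mathbb P^\xi$-a.s., the tube $\Gamma_\delta(\xi)$ is infinite, and (5) holds. Fix such a $\xi$.

Replacing $\mathcal A$ by its complement if necessary, there are distinct points $x_k\in\Gamma_\delta(\xi)$ with $h(x_k)\ge\frac12$. Put $R=R(\delta,\epsilon)$. By (5), with $\mathbb P^\xi$-probability at least $1-\epsilon$, the walk visits infinitely many of the balls $B(x_k,R)$. On these balls $h\ge\kappa^R/2$, so $\mathcal A$ then occurs. Since $\epsilon$ is arbitrary, $\mathbb P^\xi(\mathcal A)=1$.

Thus every shift-invariant event has $\mathbb P^\xi$-probability 0 or 1 for a.e. $\xi$.

**Step 3: from trajectories to tubes.** We use the device behind Jeulin's lemma [Je]. For every $t>0$,
$$t\ge\mathbb E^\xi[\Sigma\phi;\ \Sigma\phi\le t]\ge\sum_{x\in\Gamma_\delta(\xi)}\phi(x)\,\mathbb P^\xi(\text{visit }x,\ \Sigma\phi\le t).$$
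Hence, for every $\xi$ satisfying (5), and simultaneously for all $\phi$ and $t$,
$$\mathbb P^\xi(\Sigma\phi>t)\le c_\delta/2\quad\Longrightarrow\quad\Sigma_\delta\phi(\xi)\le2t/c_\delta. \tag{8}$$
Together with Step 2, applied to $\{\Sigma\phi<\infty\}$, this completes the proof of (a). Part (b) follows by applying (a) to the indicators of $\{v>t\}$ and $\{v<t\}$ for rational $t$.

**Step 4: norms.** By (8),
$$\nu(\Sigma_\delta\phi>2t/c_\delta)\le(2/c_\delta)\,\mathbb P(\Sigma\phi>t),$$
so $\|\Sigma_\delta\phi\|_q\le C\|\Sigma\phi\|_q$. Conversely, (6) and (7) with $E=\{\Sigma_\delta\phi\le t\}$ give
$$\mathbb P(\Sigma\phi>t)\le\frac Ct\int\min(\Sigma_\delta\phi,t)\,d\nu.$$
For $q<1$, integration against $qt^{q-1}dt$ gives $\|\Sigma\phi\|_q\le C\|\Sigma_\delta\phi\|_q$.

For $q\ge1$, use $\nu_x(\Omega_\delta(y))\ge\eta F(x,y)\ge cG(x,y)$. With $Z=C\Sigma_\delta\phi(X_\infty)$, this gives
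$$\mathbb E\Big[\sum_{k\ge n}\phi(X_k)\,\Big|\,\mathcal F_n\Big]\le\mathbb E[Z\mid\mathcal F_n]\qquad\text{for all }n.$$
The Garsia–Neveu lemma [DM, Chapter VI] states that this condition implies $\|\Sigma\phi\|_q\le q\|Z\|_q$.

Finally, let $E=\bigcup_{\phi(x)>t}\Omega_\delta(x)=\{\xi:\sup_{\Gamma_\delta(\xi)}\phi>t\}$. Then
$$c_\delta\,\nu(E)\le\mathbb P\big(\sup_n\phi(X_n)>t\big)\le\nu(E)/\eta.$$
The first inequality follows from (5). The second follows from Lemma 4, applied at the first visit to $\{\phi>t\}$. This proves (c). By monotone convergence, (c) also holds if $\phi$ takes the value $+\infty$. ∎

## 4. Proof of Theorem A

With unbounded jumps, we must control the value of a function when the walk leaves a set.

**Lemma 5.** *Let $z\in U\subset S$, and let $\tau$ be the exit time from $U$. If $v\ge0$ and $P(v^2)\le N^2$ on $U$, then*
$$\mathbb E_z[v(X_\tau);\ \tau<\infty]\le CN\,\mathbb P_z(\tau<\infty),$$
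*with $C$ independent of $U,z,v,N$.*

*Proof.* We may assume $U\ne S$. Put $r(x)=d(x,S\setminus U)$. From $x$, the walk exits $U$ within $\ell r(x)$ steps with probability at least $\kappa^{r(x)}$. Hence, for each $r\ge1$,
$$\kappa^r\sum_n\mathbb P_z(n<\tau,\ r(X_n)=r)\le\sum_n\mathbb P_z(n<\tau\le n+\ell r)\le\ell r\,\mathbb P_z(\tau<\infty).$$
For $x\in U$, Cauchy–Schwarz gives $\sum_{y\notin U}p(x,y)v(y)\le NT(r(x))^{1/2}$. Decomposing according to the last position before exit proves the lemma, with $C=\sum_r\ell r\kappa^{-r}T(r)^{1/2}$. ∎

This yields a local Fatou theorem for subharmonic functions, which needs neither finite range nor moderation.

**Proposition 6.** *Let $v$ be subharmonic on $H$. For a.e. $\xi$ such that $\Gamma(\xi)\setminus H$ is finite and $P[(v^+)^2]$ is bounded on $\Gamma(\xi)$, the function $v$ has a finite non-tangential limit at $\xi$, and $\sum_{\Gamma_\delta(\xi)\cap H}\Delta v<\infty$ for all $\delta$.*

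*Proof.* For $N\in\mathbb N$, let $U_N=\{x\in H:P[(v^+)^2](x)\le N^2\}$, with exit time $\tau$. On $U_N$ we have $v\le Pv\le N$. For $z\in U_N$, Lemma 5 shows that $v(X_{n\wedge\tau})$ is a $\mathbb P_z$-submartingale with $\mathbb E_zv^+(X_{n\wedge\tau})\le CN$. So it converges to a finite limit, and its compensator $\sum_{n<\tau}\Delta v(X_n)$ has finite expectation.

Apply the Markov property at each deterministic time. Almost surely on the event that the walk eventually stays in some $U_N$, the sequence $v(X_n)$ has a finite limit and $\Sigma(\mathbf 1_H\Delta v)<\infty$.

By Theorem C(a), applied to the indicators of $S\setminus U_N$, this event occurs a.s. when $X_\infty$ satisfies the hypotheses. Theorem C(a) and (b) now give the conclusions. ∎

We turn to Theorem A. All statements below concern a.e. $\xi$ with $\Gamma(\xi)\setminus H$ finite. The implications (i)⇒(ii)⇒(iii), (vi)⇒(iv) and (vi)⇒(v) are trivial.

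**(iii)⇒(i).** Suppose that $u$ is bounded above on $\Gamma(\xi)$. We claim that $P[(u^+)^4]$ is bounded there.

If $u$ is moderate, then $u^+(y)\le C_\xi e^{Ld(x,y)}$ for $x\in\Gamma(\xi)$, where $L$ is the Lipschitz constant of $\operatorname{arsinh}u$. The claim follows from (P2).

If $p$ has range $m$, then by (1) the $m$-neighbourhood of $\Gamma(\xi)$ lies in a wider tube. By Theorem C(b), $u$ is bounded above on that tube, and the claim follows again.

Proposition 6 now gives (i). The same argument applies to $-u$.

**(iv)⇒(ii) and (v)⇒(ii).** Let $v=u^2$ or $v=|u|$, respectively. Note that $\Delta(u^2)=|\nabla u|^2$ on $H$. By Theorem C(a), $\mathbb P^\xi$-a.s. the walk eventually stays in $H$ and $\Sigma(\mathbf 1_H\Delta v)<\infty$.

A non-negative submartingale has a finite limit a.s. on the event that its compensator is bounded. Apply this to $v(X_n)$, started at any deterministic time and stopped on leaving $H$. It follows that $v(X_n)$ has a finite limit $\mathbb P^\xi$-a.s. Theorem C(b) gives (ii).

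**(ii)⇒(vi).** By the claim above, $P(u^4)$ is bounded on $\Gamma(\xi)$. Proposition 6 with $v=u^2$ gives finite energy on every tube.

For the density, we follow the standard proof of regularity of local times. Put $m_a=\mathbf 1_H\Delta|u-a|$ and $U=\{x\in H:P(u^4)(x)\le N^4\}$. Let $\tau$ be the exit time from $U$, and set $\Lambda_a=\sum_{n<\tau}m_a(X_n)$. We will prove
$$\sup_a\Lambda_a<\infty\qquad\mathbb P_z\text{-a.s., for every }z\in U. \tag{9}$$

This suffices. Indeed, by Theorem C(a), $\mathbb P^\xi$-a.s. the walk eventually stays in $U$ for some $N\in\mathbb N$. Also $0\le m_a\le|\nabla u|<\infty$, so finitely many initial terms do not matter. Thus (9) and the Markov property give $\sup_a\Sigma m_a<\infty$ $\mathbb P^\xi$-a.s. Then (8), with one value of $t$ for all $a$, bounds $\sup_a\Sigma_\delta m_a(\xi)$.

To prove (9), note that for $x\in U$ we have $|u(x)|\le N$, and $m_a(x)$ is continuous in $a$. It equals $2P[(u-a)^+](x)$ for $a\ge u(x)$, and $2P[(a-u)^+](x)$ for $a\le u(x)$. By monotonicity and Fatou's lemma, the supremum in (9) may be restricted to rational $a\in[-N,N]$.

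Let $M_n=u(X_{n\wedge\tau})$. By Lemma 5, $\mathbb E_z\sup_nM_n^2\le CN^2$. The martingale
$$Z_n^a=|M_n-a|-|M_0-a|-\sum_{k<n\wedge\tau}m_a(X_k)$$
is bounded in $L^2$, because the conditional variances of its increments are at most those of $M$. Moreover, $\Lambda_a\le|M_\infty-M_0|+|Z^a_\infty|$.

Let $-N\le a<b\le N$, $h=b-a$ and $\psi(t)=|t-a|-|t-b|$. The function $\psi$ is non-decreasing, 2-Lipschitz and bounded by $h$ in absolute value. A primitive $\Psi$ therefore satisfies
$$(\psi(t)-\psi(s))^2\le4\big(\Psi(t)-\Psi(s)-\psi(s)(t-s)\big).$$
Hence $Z^a-Z^b$ has increments bounded by $2h$, and predictable quadratic variation at most $4V$, where
$$V=\sum_{n<\tau}\Delta(\Psi\circ u)(X_n).$$
Since $\Psi$ is $h$-Lipschitz, $\mathbb E_zV=\lim_n\mathbb E_z[\Psi(M_n)-\Psi(M_0)]\le CNh$ for every $z\in U$. Expanding the square and using the Markov property gives $\mathbb E_zV^2\le2(CNh)^2$. The Burkholder–Rosenthal inequality, (11) below, now yields
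$$\mathbb E_z|Z^a_\infty-Z^b_\infty|^4\le C\big(\mathbb E_zV^2+h^2\,\mathbb E_zV\big)\le CN^2|a-b|^2.$$
By Kolmogorov's continuity theorem, $Z^a_\infty$ is a.s. bounded over rational $a\in[-N,N]$. This proves (9), and with it Theorem A. ∎

## 5. Proof of Theorem B

Put $M_n=u(X_n)$, $M^*=\sup_n|M_n|$ and $s^2=\Sigma(|\nabla u|^2)$. By Theorem C(c), it suffices to show that $\|M^*\|_q\asymp\|s\|_q$.

The process $M$ becomes a martingale when stopped on leaving a finite set, and $s^2$ is its predictable quadratic variation. The following inequalities therefore apply [BG, Bu]:
$$\|M^*\|_q\le C\|s\|_q\quad(q\le2),\qquad \|s\|_q\le C\|M^*\|_q\quad(q\ge2), \tag{10}$$
$$\mathbb E(M^*)^q\le C\,\mathbb Es^q+C\sum_n\mathbb E|M_{n+1}-M_n|^q\quad(q\ge2). \tag{11}$$
The two remaining inequalities are false for general martingales, and use (P1) and (P2).

**The case $q>2$.** Let $g(x)=\max_{y\sim x}|u(y)-u(x)|$. By (P1) and orthogonality of martingale increments,
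$$\kappa g^2\le\sum_{0\le i<\ell}P^i(|\nabla u|^2).$$
Jensen's inequality then gives $\mathbb E\Sigma(g^q)\le C\mathbb E\Sigma(|\nabla u|^q)\le C\mathbb Es^q$.

If $d(x,y)=r$, then $|u(y)-u(x)|^q\le r^q\sum_{z\in B(x,r)}g(z)^q$. Using Harnack's inequality,
$$\sum_n\mathbb E|M_{n+1}-M_n|^q\le\sum_rT(r)r^q\sum_xG(o,x)\sum_{z\in B(x,r)}g(z)^q\le\Big(\sum_rT(r)r^qD^r\kappa^{-r}\Big)\mathbb E\Sigma(g^q).$$
The series converges, so (11) gives $\|M^*\|_q\le C\|s\|_q$.

**The case $q<2$.** Put $\tilde u=(P(u^4))^{1/4}\ge|u|$, $W=\sup_n\tilde u(X_n)$ and $u_r(x)=\max_{B(x,r)}|u|$. The strong Markov property gives
$$\mathbb P\big(\sup_nu_r(X_n)>t\big)\le\kappa^{-r}\,\mathbb P(M^*>t).$$
Since $\tilde u^q\le\sum_{r\ge0}T(r)^{q/4}u_r^q$, it follows that
$$\mathbb EW^q\le\sum_rT(r)^{q/4}\kappa^{-r}\,\mathbb E(M^*)^q\le C\,\mathbb E(M^*)^q.$$

Let $\tau$ be the exit time from $\{\tilde u\le t\}$, so that $\{\tau<\infty\}=\{W>t\}$. Lemma 5 with $v=u^2$ and $N=t^2$ gives
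$$\mathbb E\sum_{n<\tau}|\nabla u|^2(X_n)=\lim_n\mathbb EM_{n\wedge\tau}^2\le\mathbb E\min(W,t)^2+Ct^2\,\mathbb P(W>t).$$
This bound is trivial if $\tau=0$. Consequently
$$\mathbb P(s>t)\le\mathbb P(W>t)+t^{-2}\,\mathbb E\sum_{n<\tau}|\nabla u|^2(X_n)\le Ct^{-2}\,\mathbb E\min(W,t)^2.$$
Integration against $qt^{q-1}dt$ gives $\|s\|_q\le C\|W\|_q\le C'\|M^*\|_q$. ∎

## 6. Proof of Theorem D

### A construction on free products

Let $A=\mathbb Z$ or $\mathbb Z^2$, and let $\alpha$ be a symmetric probability measure on $A$ that charges the standard generators. Let $\mathcal T=\{b^{\pm1},c^{\pm1}\}$ be the standard generators of $F_2$. On $A*F_2$, with identity $o$ and the word metric of all these generators, take
$$\mu=\tfrac12\alpha+\tfrac18\mathbf 1_{\mathcal T}.$$

Every element has a unique normal form $a_0t_1a_1\cdots t_ja_j$, with $a_i\in A$, $t_i\in\mathcal T$, and $a_i\ne0$ whenever $t_{i+1}=t_i^{-1}$. A step in $A$ preserves $j$. A step in $\mathcal T$ increases $j$ by one with conditional probability at least $3/4$, and otherwise decreases it by one.

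So the walk converges to an infinite word $\xi=a_0t_1a_1t_2\cdots$, and it visits every prefix $w_i=a_0t_1\cdots a_{i-1}t_i$. In this construction, $\nu_x$ denotes the law of that word. By symmetry, $\gamma=F(t,o)=F(o,t)$ does not depend on $t\in\mathcal T$. A single step and comparison with a biased walk on $\mathbb Z$ give $\frac18\le\gamma\le\frac13$. Following the successive visits to $A$ gives
$$g(a):=G(o,a)=\sum_{n\ge0}\big(\tfrac12\alpha+\tfrac\gamma2\mathbf 1_0\big)^{*n}(a)\qquad(a\in A). \tag{12}$$

**Lemma 7.** *Suppose that $y_k,z_k\in A\setminus\{0\}$ for $k\ge1$, that $y_k$ lies on a geodesic from $0$ to $z_k$, and that $\sum_kg(y_k)/g(z_k)<\infty$. Then there is a bounded harmonic function that, for a.e. $\xi$, diverges along a geodesic ray through all the prefixes $w_i$.*

*Proof.* Let $w$ be a normal form ending in $t\in\mathcal T$, and let $[w]$ be the set of infinite words beginning with $w$. The walk can enter the set of elements beginning with $w$ only by the step from $wt^{-1}$ to $w$. So, if $x$ does not begin with $w$,
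$$\nu_x([w])=F(x,w)\,\theta,\qquad\text{where }\theta:=\nu_w([w])=1-\nu([t^{-1}]).$$
By symmetry $\theta$ does not depend on $w$. Hence $\theta=1-\gamma\theta$, and $\theta\ge3/4$.

For such $x$, and for $a\ne0$ and $t'\in\mathcal T$, we also have $F(x,wat')=F(x,w)F(o,a)\gamma$. So under $\nu_x$, conditionally on $[w]$, the next syllable equals $a$ with probability
$$\pi(a)=4\gamma F(o,a)=4\gamma g(a)/g(0). \tag{13}$$

Split the positive integers into consecutive intervals $I_k$ of lengths $\lceil1/\pi(z_k)\rceil$. Define
$$B_k=\{\xi:a_i=y_k\text{ for some }i\in I_k\},\qquad C_k=\{\xi:a_i=z_k\text{ for some }i\in I_k\}.$$
By (13), $\nu(B_k)\le|I_k|\pi(y_k)\le2g(y_k)/g(z_k)$, which is summable. Also by (13), the $C_k$ are independent and $\nu(C_k)\ge1-1/e$. Thus a.e. $\xi$ lies in finitely many $B_k$, and in infinitely many $C_k$ with $k$ of each parity.

Let $\chi(\xi)=(-1)^k$, where $k$ is the largest index with $\xi\in B_k$. Put $\chi(\xi)=1$ if there is no largest such index. The function $u(x)=\int\chi\,d\nu_x$ is bounded and harmonic. By martingale convergence $u(X_n)\to\chi(\xi)$, so $u(w_i)\to\chi(\xi)$ for a.e. $\xi$.

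Choose the ray that spells each syllable of $\xi$ geodesically, passing through $x=w_iy_k$ whenever $i\in I_k$ and $a_i=z_k$. For such an $x$, the set $\bigcup_{t\in\mathcal T}[xt]$ lies in $B_k$ and has $\nu_x$-measure $4\gamma\theta\ge3/8$. Conditionally on this set, (13) bounds the probability of $\bigcup_{j>k}B_j$ by $\sum_{j>k}|I_j|\pi(y_j)$, which is at most $\frac12$ for large $k$. Therefore
$$\nu_x\big(\chi=(-1)^k\big)\ge3/16.$$
If $(-1)^k=-\chi(\xi)$, this gives $|u(x)-\chi(\xi)|\ge3/8$. That happens at infinitely many points of the ray, so $u$ diverges along it. ∎

The ray in Lemma 7 has the same boundary limit as the walk, since both pass through all the $w_i$.

### Proof of (a)

Take $A=\mathbb Z$, so that $A*F_2=F_3$. As in [Go], we make certain distant points easiest to reach by a single jump. For integers $1=n_0<n_1<\cdots$ to be chosen, put
$$\alpha(\pm n_k)=\epsilon_k:=2^{-k-4}e^{-Kn_k},$$
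and place the remaining mass at $0$. Then $\mu$ has the required exponential moment. Define
$$\sigma=\tfrac23\mathbf 1_0+\tfrac12\sum_{j\ge0}\epsilon_j(\mathbf 1_{n_j}+\mathbf 1_{-n_j}),$$
and define $\sigma_k$ in the same way using only $j<k$. Put $\bar g=\sum_n\sigma^{*n}$ and $g_k=\sum_n\sigma_k^{*n}$. By (12) and $\gamma\le\frac13$, we have $g\le\bar g$.

The norm $\|h\|=\sum_m|h(m)|e^{K|m|}$ is submultiplicative under convolution. Since $\|\sigma\|=\frac23+\frac18<\frac45$, we get $\|\bar g\|\le5$ and $\|g_k\|\le5$.

The function $g_k$ depends only on $n_0,\dots,n_{k-1}$, and $g_k(m)e^{Km}\to0$ as $m\to\infty$. So we can choose $n_k>n_{k-1}+k$ inductively such that
$$g_k(n_k-k)\le\epsilon_ke^{-Kk}.$$
The resolvent identity reads $\bar g=g_k+(\sigma-\sigma_k)*g_k*\bar g$. The measure $\sigma-\sigma_k$ has mass at most $2\epsilon_k$, and its support is at distance at least $k$ from $n_k-k$. Also $(g_k*\bar g)(m)\le25e^{-K|m|}$. Hence
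$$g(n_k-k)\le51\,\epsilon_ke^{-Kk},\qquad\text{whereas}\qquad g(n_k)\ge\epsilon_k/2.$$
Lemma 7 applies with $y_k=n_k-k$ and $z_k=n_k$. In a tree the ray from $o$ to $\xi$ is unique, so (a) follows. ∎

### Proof of (b)

Take $A=\mathbb Z^2$. Let $\alpha$ give mass $1/4$ to each of $\pm(1,1)$, mass $1/200$ to each of the four standard generators, and the rest to $0$.

For the submultiplicative weight $16^{|m_1-m_2|}$, the measure $\frac12\alpha+\frac\gamma2\mathbf 1_0$ has norm at most $\frac23+\frac4{25}<1$. So (12) gives $g(k,0)\le C16^{-k}$. On the other hand, $g(k,k)\ge8^{-k}$. Apply Lemma 7 with $y_k=(k,0)$ and $z_k=(k,k)$. ∎

### Proof of (c)

Let $p_0$ be simple random walk on the 3-regular tree, whose operator has $\ell^2$ norm $2\sqrt2/3$. Enumerate the vertices as $x_1,x_2,\dots$. Choose distinct vertices $y_j\notin\bigcup_{i\le j}B(x_i,1)$ with $d(o,y_j)\ge j$. Put
$$c_j=10^{-2}e^{-d(x_j,y_j)^2},\qquad p(x_j,\cdot)=(1-c_j)p_0(x_j,\cdot)+c_j\mathbf 1_{y_j}.$$
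Conditions (P1) and (P2) are clear. Since the $y_j$ are distinct, $\|P\|\le2\sqrt2/3+10^{-2}<1$, so (P3) holds.

Set $u(x)=(-1)^{d(o,x)}$ outside $Y=\{y_1,y_2,\dots\}$. Define $u(y_j)$ recursively by solving $Pu(x_j)=u(x_j)$. This is possible because $y_i\in B(x_j,1)$ forces $i<j$. Then $u$ is harmonic everywhere.

By (2), $\sum_jG(o,y_j)<\infty$, so the walk visits $Y$ only finitely often. By Theorem C(a), for a.e. $\xi$ every tube meets $Y$ in a finite set. Hence $u$ is bounded on every tube at $\xi$, and eventually alternates between $1$ and $-1$ along the ray. ∎
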